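# A bino LSP in Pati-Salam gaugino mediation from the Kaluza-Klein threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In five-dimensional $SO(10)$ models with supersymmetry broken on a Pati-Salam brane, sfermion masses are usually set to zero at the compactification scale. The viable regions then have a higgsino-like or wino-like lightest supersymmetric particle (LSP). We compute this boundary condition at one loop, summing all Kaluza-Klein modes, for any value of the vacuum expectation value (vev) that breaks $SO(10)$ to $SU(5)$. The correction survives even for an infinite vev, where each sfermion of hypercharge $Y$ receives $\delta m^2=\frac{126\,\zeta(3)}{125}\frac{g^2}{16\pi^2}Y^2|M_2-M_3|^2$. We combine this threshold with analytic bounds on the two-loop running. For multi-TeV $M_3$ and $5\le\tan\beta\le10$, the whole sector $-1\le M_2/M_3\le-2/5$ has radiative electroweak symmetry breaking and an almost pure bino LSP, whatever the vev. This sector was previously excluded by a charged or tachyonic stau. It opens without new fields, Higgs soft masses or running above the unification scale.

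## 1. Introduction

Gaugino mediation [1] explains why squark and slepton masses are flavor blind. Matter lives on one brane, supersymmetry (SUSY) is broken on another, and gauginos carry the breaking across the bulk. Its best-known difficulty is the LSP. If scalar masses vanish at a scale $M_c$ no higher than the GUT scale, the right-handed sleptons are lighter than the bino.

Several remedies are known. Additional running in a unified group lifts the sleptons [2]. So does running in a Pati-Salam (PS) phase, which in the model of Ref. [3] requires $M_c$ to be about 2.5 times the PS breaking scale. Higgs soft masses can also lift them, notably through the hypercharge $D$-term when $m_{H_u}^2\ne m_{H_d}^2$ [4,5].

With non-universal gaugino masses, one can instead make a wino or higgsino lighter than the sleptons [6]. Baer, Balázs, Belyaev, Dermíšek, Mafi and Mustafayev [7] studied this option in the five-dimensional model of Ref. [8], where the hidden brane has PS symmetry and

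$$M_1=\tfrac35M_2+\tfrac25M_3 . \tag{1.1}$$

They found limited viable regions, mostly with a higgsino-like LSP and a low relic density. Opposite signs of $M_2$ and $M_3$ were especially unfavorable, since a small $M_1$ leaves the stau light or tachyonic. Ref. [9] extended the analysis to Yukawa unification.

Refs. [7,9] neglect the finite loop that generates scalar masses at $M_c$. Kaplan, Kribs and Schmaltz [1] wrote down this diagram for an unbroken gauge group and estimated it to be small, and a lattice version appears in Ref. [10]. The bino mixes with a heavy $U(1)$ gaugino on a PS brane, as was pointed out in Ref. [11], which also computed sfermion masses in a warped model with TeV-scale Kaluza-Klein (KK) states.

In this paper we show that the finite loop changes the conclusions of Ref. [7]. The deficit of the right-handed sleptons relative to the bino is proportional to $M_1^2$, whereas the loop involves $M_2$ and $M_3$ separately. The loop therefore dominates where $M_1$ is small. Our two results are the one-loop boundary condition, Eq. (2.7), and the viable bino region that follows from it, Eq. (3.2). We have found neither in earlier work. The analysis is entirely analytic.

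Sec. 2 describes the model and derives the boundary condition. Sec. 3 establishes the new region of the PS scenario. Sec. 4 treats other hidden-brane symmetries, and Sec. 5 contains our conclusions.

## 2. Non-universal gaugino mediation at one loop

The model [8] has an $SO(10)$ gauge multiplet on the interval $0\le y\le L=\pi R/2$. Matter lives at $y=0$. There a $\mathbf{16}+\overline{\mathbf{16}}$ pair, with equal vevs $v$, breaks $SO(10)$ to $SU(5)$. Only the PS gauginos are non-zero at $y=L$, where they receive masses. Normalized to constant wave functions, these are $M_3$ for $SU(4)$ and $M_2$ for $SU(2)_L\times SU(2)_R$.

As in the main scans of Ref. [7], the gaugino masses, $\mu$ and $B$ are the only sources of SUSY breaking. Higgs soft masses and trilinear couplings at $M_c$ are at most of loop size, with $m_{H_u}^2=m_{H_d}^2$, and $\tan\beta$ is free. We neglect brane kinetic terms and gravitational effects, and assume a gravitino heavier than the bino. We take the $\mathbf{16}+\overline{\mathbf{16}}$ sector to be symmetric under exchange of the two fields and to couple negligibly to light matter.

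With $g$ the four-dimensional coupling at $M_c$, define

$$\epsilon=\frac{g^2}{16\pi^2},\qquad \xi=g^2v^2L^2 .$$

The choice $v\sim1/R$ of Ref. [8] gives $\xi\sim1$. A vev near the cutoff gives $\xi\gg1$.

The normalized neutral generators are

$$\hat Y=\sqrt{\tfrac35}\,T_{3R}+\sqrt{\tfrac25}\,T_{15}=\sqrt{\tfrac35}\,Y,\qquad \hat X=\sqrt{\tfrac25}\,T_{3R}-\sqrt{\tfrac35}\,T_{15},$$

with $T_{15}=\sqrt{3/8}\,(B-L)$. In this basis the hidden-brane mass matrix is [11]

$$\begin{pmatrix}M_1&\Delta\\ \Delta&M_X\end{pmatrix},\qquad M_X=\tfrac25M_2+\tfrac35M_3,\qquad \Delta=\tfrac{\sqrt6}{5}(M_2-M_3). \tag{2.1}$$

The $SU(4)$ leptoquark gauginos have mass $M_3$, and the charged $SU(2)_R$ gauginos have mass $M_2$.

### 2.1 Propagators

The vev gives the gauge field of generator $A$ the boundary condition $\partial_yA_\mu=(\xi_A/L)A_\mu$ at $y=0$. Standard model (SM) generators have $\xi_A=0$. The leptoquark and charged $SU(2)_R$ generators have $\xi_A=\xi$. For $\hat X$ we have $\xi_X=5\xi/2$, because the vev direction has $\hat X^2=5/8$, compared with $(T_R^1)^2=1/4$. All PS fields obey Neumann conditions at $y=L$.

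In the SUSY limit, each massive KK gaugino has a Dirac mass and the same wave function as its gauge boson. The gaugino propagator is therefore $(p\cdot\sigma)\,G_A(y,y')$, with no chirality-flipping part, where

$$(p^2-\partial_y^2)\,G_A=L\,\delta(y-y')$$

for Euclidean momentum $p$. The solutions obeying the two boundary conditions are $\cosh py+(\xi_A/pL)\sinh py$ and $\cosh p(L-y)$. With $x=pL$, they give

$$f_\xi\equiv p^2G(0,L)=\frac{x^2}{x\sinh x+\xi\cosh x},\qquad h_\xi\equiv p^2G(L,L)=x\tanh x+\frac{f_\xi}{\cosh x}. \tag{2.2}$$

We write $f_X,h_X$ for these functions at $\xi_X$. As $\xi\to\infty$, $f_\xi$ vanishes but $h_\xi$ does not. A gaugino expelled from the visible brane still propagates near the hidden one.

### 2.2 Scalar masses

In four dimensions, a gaugino of mass $M$ gives a scalar with Casimir $C$ the mass

$$\delta m^2=4g^2C\int\!\frac{d^4p}{(2\pi)^4}\left[\frac1{p^2}-\frac1{p^2+M^2}\right]. \tag{2.3}$$

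The first term is the sum of the bosonic loops, fixed by cancellation at $M=0$. The same subtraction applies in five dimensions, since only the gaugino propagator is modified.

At second order in the mass matrix $M_{AB}$, the gaugino crosses the bulk, propagates between two insertions on the hidden brane, and returns. Thus

$$\delta m^2=8\epsilon\int\frac{dx}{x}\sum_B h_B\,\mathcal T_B^\dagger\mathcal T_B,\qquad \mathcal T_B=\sum_A M_{BA}\,f_A\,T^A . \tag{2.4}$$

The integral converges exponentially at large $x$. Further insertions are suppressed by $(ML)^2$, except for the light gauginos, where they supply the infrared factor $p^2/(p^2+|M|^2)$.

There could also be tadpoles of heavy SM singlets, attached to the sfermion through the $D$-terms of $\hat X$ or $\hat Y$. These vanish by charge conjugation, the automorphism of $SO(10)$ that reverses all Cartan generators. It preserves the PS and $SU(5)$ subgroups and the gaugino masses, and it exchanges the two vevs. The SUSY-breaking loops are even under it, while these $D$-terms are odd.

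The terms of Eq. (2.4) involving only SM gauginos contain the integral

$$\int_{|M|L}^\infty\frac{dx}{x}f_0^2h_0=\int_{|M|L}^\infty\frac{x^2\cosh x}{\sinh^3x}\,dx=\frac32-\ln(2|M|L), \tag{2.5}$$

up to powers of $|M|L$. In the $\overline{\rm DR}$ scheme at scale $Q$, Eq. (2.3) equals $8\epsilon C|M|^2[\frac12+\ln(Q/|M|)]$. The difference between the full and effective theories is $8\epsilon C|M|^2[1-\ln(2QL)]$. It vanishes at

$$M_c\equiv\frac{e}{2L}=\frac{e}{\pi R}, \tag{2.6}$$

which we adopt as the matching scale. The remaining terms give the boundary condition:

$$\boxed{\begin{aligned}m_i^2(M_c)=8\epsilon\Big\{&\big(C_i^{LQ}|M_3|^2+C_i^R|M_2|^2\big)I(\xi)+\int_0^\infty\frac{dx}{x}\,h_X\big|\hat Y_if_0\Delta+\hat X_if_XM_X\big|^2\\&+\int_0^\infty\frac{dx}{x}\,h_0\Big(\big|\hat Y_if_0M_1+\hat X_if_X\Delta\big|^2-\big|\hat Y_if_0M_1\big|^2\Big)\Big\}\end{aligned}} \tag{2.7}$$

Here $I(\xi)=\int_0^\infty f_\xi^2h_\xi\,dx/x$. The coefficients $C^{LQ}$ and $C^R$ are the sums of squares of the leptoquark and charged $SU(2)_R$ generators, listed in Table 1. The result is flavor universal. It also satisfies ${\rm Tr}\,Ym^2=0$, because $SO(10)$ is anomaly free.

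| | $q$ | $u^c$ | $d^c$ | $\ell$ | $e^c$ |
|---|---|---|---|---|---|
| $Y$ | $1/6$ | $-2/3$ | $1/3$ | $-1/2$ | $1$ |
| $\sqrt{40}\,\hat X$ | $-1$ | $-1$ | $3$ | $3$ | $-1$ |
| $C^{LQ}$ | $1/2$ | $1/2$ | $1/2$ | $3/2$ | $3/2$ |
| $C^R$ | $0$ | $1/2$ | $1/2$ | $0$ | $1/2$ |

*Table 1: Charges entering Eq. (2.7).*

For $\xi\ll1$, both $f_\xi$ and $h_\xi$ approach $x^2/(x^2+\xi)$ at small $x$. The coefficient of $\ln(1/\sqrt\xi)$ in Eq. (2.7) is then the difference between the PS and MSSM renormalization group (RG) coefficients, as it must be. This limit contains the effect used in Ref. [3].

For $\xi\to\infty$, only the term $\hat Y_i^2|\Delta|^2f_0^2h_X$ survives. Since $\int_0^\infty x^2dx/(\sinh x\cosh x)=7\zeta(3)/8$,

$$m_i^2(M_c)\;\to\;7\zeta(3)\,\epsilon\,\hat Y_i^2|\Delta|^2=\frac{126\,\zeta(3)}{125}\,\epsilon\,Y_i^2|M_2-M_3|^2 . \tag{2.8}$$

In this term the sfermion emits a bino, which turns into a heavy $\hat X$ gaugino and back on the hidden brane. It is largest for the right-handed sleptons.

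## 3. Pati-Salam scenario

We take real masses with $M_2=-\rho M_3$, and measure all masses in units of $M_3(M_c)$. Then $M_1=(2-3\rho)/5$. Define

$$s=2\epsilon\ln\frac{M_c}{Q},\qquad z_a=\frac{g_a^2}{g^2}=\frac1{1+b_as},\qquad b_a=\left(\tfrac{33}5,1,-3\right).$$

A prime denotes $d/ds$. The Yukawa couplings enter through $\kappa=y_t^2/g^2$ and $\kappa_{b,\tau}=y_{b,\tau}^2/g^2$.

We use $\epsilon=0.003$ and stop the running at $s=1/6$. For $1/R=10^{16}$ GeV this is $Q\simeq7.5$ TeV, where $(g_1^2,g_2^2,g_3^2)=(0.226,\,0.406,\,0.947)$, close to the measured couplings. At that scale we allow

$$1.1\le\kappa\le1.4,\qquad 5\le\tan\beta\le10,\qquad \kappa_\tau\le0.023 . \tag{3.1}$$

The first range corresponds to $0.72\lesssim y_t\lesssim0.81$. The last bound is the size of the tau coupling at $\tan\beta=10$.

We treat $\epsilon$, $M_1^2$, $\kappa_b$ and $\kappa_\tau$ as small quantities of the same order. The squared masses of the bino and right-handed sleptons begin at first order, and we keep every first-order contribution to them. The other masses are needed only at zeroth order. Electroweak mixing and the leading omitted term are considered in Sec. 3.5.

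**Result.** *In this approximation, for every $\xi>0$ and $2/5\le\rho\le1$, electroweak symmetry is broken radiatively, no sfermion is tachyonic, and the LSP is the bino. The right-handed sleptons of all three families satisfy*

$$m_{\tilde\ell_R}^2-m_{\tilde B}^2\ \ge\ \epsilon\left[-4.06+15.83\rho-9.82\rho^2+\frac{10.8\,(3+\rho^2)}{(\xi+2.63)^2}\right]\ \ge\ 0.7\,\epsilon . \tag{3.2}$$

We derive this in Secs. 3.1–3.4.

### 3.1 The threshold

For $e^c$ we have $\hat Y^2\Delta^2=\frac{18}{125}(1+\rho)^2$ and $\hat Y\hat X\Delta=\frac3{50}(1+\rho)$. Using Eq. (2.2) for $h_0$ and $h_X$, the last two integrands of Eq. (2.7) add up to

$$\begin{aligned}&\tfrac{18}{125}(1+\rho)^2f_0^2\,x\tanh x+\tfrac1{40}f_X^2\left(M_X^2h_X+\Delta^2h_0\right)\\&\quad+\tfrac3{25}(1+\rho)f_0f_X\left[(1-\rho)\,x\tanh x+\frac{(8+3\rho)f_0+(3-2\rho)f_X}{5\cosh x}\right].\end{aligned}$$

Every term is non-negative for $0\le\rho\le1$. Eq. (2.8), which comes from the first term, is therefore a lower bound for all $\xi$.

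To bound $I(\xi)$, note that

$$\frac{f_\xi^2h_\xi}{x}\ge\frac{1}{(x+\xi)^2}\,\frac{x^4\sinh x}{\cosh^3x}.$$

The weight $x^4\sinh x/\cosh^3x$ has integral $9\zeta(3)/4$ and first moment $7\pi^4/96$. Jensen's inequality gives $I(\xi)\ge2.70/(\xi+2.63)^2$. Hence

$$m_{e^c}^2(M_c)\ge\epsilon\left[1.21(1+\rho)^2+\frac{10.8\,(3+\rho^2)}{(\xi+2.63)^2}\right]. \tag{3.3}$$

### 3.2 The heavier sparticles

At zeroth order, the one-loop RG equations [12] give

$$m_j^2=C_3(j)P_3+C_2(j)P_2-n_j\delta,\qquad P_a=\frac2{b_a}(1-z_a^2)M_a^2 .$$

Here $C_a(j)$ are the SM Casimirs, and $n_j=1,2,3$ for $q_3,u_3^c,H_u$ and zero otherwise. With $A$ the top trilinear coupling,

$$\begin{aligned}\kappa'&=\kappa(c-6\kappa),& c&=\tfrac{16}3z_3+3z_2+\tfrac{13}{15}z_1,\\ A'&=-6\kappa A-\tfrac{16}3z_3^2+3\rho z_2^2,\\ \delta'&=\kappa\,(E-6\delta+A^2),& E&=\tfrac83P_3+\tfrac32P_2,\end{aligned} \tag{3.4}$$

and $A=\delta=0$ at $s=0$.

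Set $u=6s\in[0,1]$. Convexity or concavity of the explicit functions gives

$$z_3^2\le1+3u,\qquad P_3\le2u,\qquad P_2\le\tfrac23\rho^2u .$$

Also $P_3\le4sz_3^2$ and $z_1z_3\le1$, so $z_1^2P_3\le\frac23u$.

The function $c$ is convex and increases from $9.2$ to just below $13.66$. Because $c>6\times1.4$, the coupling $\kappa$ increases with $s$ and never exceeds $1.4$. Completing the square and using convexity of $c^2$,

$$0<\kappa'\le c^2/24\le3.53+4.24u .$$

The equation for $A$ gives $-\frac{16}9u\le A\le0$. The equation for $\delta$ gives $\delta\ge0$, and therefore $\delta'\le1.4(E+A^2)$.

Now $E\le6.34u$, and the mean of $E$ over the interval is $\bar E=\frac{16}9+\frac37\rho^2$. Integrating,

$$0\le\delta\le u^2,\qquad \delta(1/6)\le0.77 . \tag{3.5}$$

For a lower bound, drop $A^2$ and use the equation for $\kappa$ to rewrite the integrating factor:

$$\begin{aligned}\delta(1/6)&\ge\kappa(1/6)\int_0^{1/6}\!ds\,E(s)\exp\Big(-\!\int_s^{1/6}\!c\Big)\\&\ge1.1\,\bar E\;\frac{1-e^{-13.66/6}}{13.66}.\end{aligned}$$

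The second step uses $c\le13.66$ and Chebyshev's integral inequality for two increasing functions. Thus $3\delta\ge0.385+0.092\rho^2$ at the low scale.

At that scale, the right-handed squarks of the light families have squared mass $a=8/3$. The slepton doublets and $H_d$ have $l=\frac{39}{98}\rho^2$, and $m_{H_u}^2=l-3\delta$. The minimization conditions give

$$m_A^2=\frac{3\delta}{|\cos2\beta|}>0,\qquad \mu^2=\frac{3\delta\tan^2\beta}{\tan^2\beta-1}-l\ \ge\ 0.385-0.306\rho^2 .$$

Electroweak symmetry is therefore broken, with $\mu^2\ge0.079$. The lighter stop has squared mass at least $a-2\delta>1.1$. The slepton doublets have $l>0.063$, and the wino mass is $\frac67\rho>0.34$.

All these states are well above the bino. With $r\equiv z_1(1/6)=1/2.1$, it has $m_{\tilde B}^2=r^2M_1^2<0.0091$. Its mixing with the higgsinos is of order $M_Z/\mu$.

### 3.3 Two-loop running of the right-handed sleptons

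Two-loop running is of the same order as the threshold and must be included. Write the one-loop anomalous dimensions as $\epsilon\gamma_j$, with $\gamma_j=n_j\kappa-2\sum_aC_a(j)z_a$. At first order, the two-loop terms of Ref. [12] contribute

$$(m_{e^c}^2)'\supset-\tfrac6{25}\,\epsilon\,z_1^2\left(44P_3+\tfrac{27}2P_2-26\delta\right)-\tfrac35z_1\hat S, \tag{3.6}$$

where $\hat S={\rm Tr}\,Ym^2(1-2\epsilon\gamma)$ is the hypercharge $D$-term source through two loops [13].

The first term is bounded by elementary integrals. Using $z_1z_3=(b_1z_1-b_3z_3)/(b_1-b_3)$, one finds $\int_0^{1/6}z_1^2P_3\,ds<0.0367$. Also $\int_0^{1/6}z_1^2P_2\,ds\le4\rho^2\int_0^{1/6}sz_1^2\,ds<0.0201\rho^2$. This term is thus no smaller than

$$-\epsilon\,(0.388+0.066\rho^2). \tag{3.7}$$

For the second term we need the running of $\hat S$. The two-loop anomalous dimensions of Ref. [12] can be written as $\epsilon^2(\gamma_j^2+\gamma_j')$. Soft-mass equations follow from these by making the couplings depend on the superspace coordinates [14], up to additional terms proportional to $C_a(j)$ and $Y_j$.

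Terms linear in $n_j$ or $C_a(j)$ cancel in the hypercharge trace, since ${\rm Tr}\,Yn={\rm Tr}\,YC_a=0$. Only $\gamma_j^2$ remains. It contributes $2\epsilon\gamma_j(m_j^2)'-2\epsilon\eta_j^2$ to $(m_j^2)'$, where

$$\eta_j=n_j\kappa A+2\sum_aC_a(j)z_a^2M_a .$$

The part containing $(m_j^2)'$ cancels in $\hat S'$, leaving

$$\hat S'=-b_1z_1\hat S-2\epsilon w,\qquad w={\rm Tr}\,Y(\eta^2+\gamma'm^2). \tag{3.8}$$

At this order $\hat S(0)=0$. Integrating Eqs. (3.8) and (3.6), the shift in $m_{e^c}^2$ is

$$\tfrac65\,\epsilon\,r\int_0^{1/6}\left(\tfrac16-s\right)w\,ds=\frac{\epsilon}{63}\int_0^1(1-u)\,w\,du . \tag{3.9}$$

The required traces are

$$\begin{gathered}{\rm Tr}\,Yn^2=2,\qquad {\rm Tr}\,Yn\,(C_1,C_2,C_3)=\left(-\tfrac35,\,3,\,-4\right),\qquad {\rm Tr}\,YC_2^2={\rm Tr}\,YC_3^2=0,\\ {\rm Tr}\,Y(C_2C_3,\,C_1C_3,\,C_1C_2)=\left(3,\,-\tfrac95,\,-\tfrac3{10}\right).\end{gathered}$$

They give

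$$\begin{aligned}w={}&-24\rho z_2^2z_3^2+2\kappa^2A^2-4\kappa A(4z_3^2+3\rho z_2^2)-\kappa'(4P_3-3P_2+2\delta)\\&-6z_3^2(3P_2+4\delta)+6z_2^2(P_3-\delta)-\tfrac{99}{25}z_1^2(6P_3+P_2-2\delta).\end{aligned}$$

We discard all positive terms, including those containing $A$, and insert the bounds of Sec. 3.2:

$$\begin{aligned}-w\le{}&24\rho(1+3u)+(3.53+4.24u)(8u+2u^2)\\&+6(1+3u)(2\rho^2u+4u^2)+6u^2+\tfrac{99}{25}\left(4+\tfrac23\rho^2\right)u .\end{aligned}$$

With weight $1-u$, the right side integrates to less than $17.3+24\rho+5.45\rho^2$. Combining this with Eqs. (3.7) and (3.9),

$$\delta m^2_{\text{2-loop}}\ge-\epsilon\,(0.67+0.39\rho+0.16\rho^2). \tag{3.10}$$

### 3.4 The remaining first-order terms

**Bino loop.** One-loop running gives $m_{e^c}^2$ the contribution $\frac2{11}(1-r^2)M_1^2$. Subtracting the bino squared mass leaves

$$-\frac{13r^2-2}{11}M_1^2\ \ge\ -1.15\,\epsilon\,(2-3\rho)^2 . \tag{3.11}$$

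This negative term is the familiar slepton LSP problem.

**Low-scale threshold.** The only low-scale loop not suppressed by $m_{e^c}^2$, $M_1^2$ or $y_\tau^2$ is the hypercharge tadpole of the heavy scalars. It equals $\frac35r\epsilon\,T$, with $T=\sum_jY_jm_j^2\ln m_j^2$ summed over mass eigenstates. The scale in the logarithm is immaterial, because $\sum_jY_jm_j^2=0$ at zeroth order.

Let $\varphi(t)=t\ln t$, and for this paragraph measure squared masses in units of $a$. Each light family contributes $\varphi(1+l)-\varphi(l)\ge l-l\ln l$. The third family and the heavy Higgs doublet contribute

$$\varphi(1+l-\delta)-2\varphi(1-2\delta)-\varphi(l)-3\delta\ln m_A^2\ \ge\ l-l\ln l+3\delta-8\delta^2 .$$

Here we used $\varphi(t)\ge t-1$, $-\ln(1-2\delta)\ge2\delta$, and $m_A^2\le1$, which follows from Eqs. (3.1) and (3.5). Since $\delta<3/8$ in these units, $3\delta-8\delta^2\ge0$.

Restoring units, $T\ge3l\,[1+\ln(a/l)]$ with $a/l>6.7$. Therefore

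$$\delta m^2_{\rm tad}\ge0.98\,\epsilon\,\rho^2 . \tag{3.12}$$

**Tau Yukawa coupling.** At first order,

$$m_{\tilde\tau_R}^2-m_{\tilde e_R}^2=-2\int_0^{1/6}\kappa_\tau\left(\tfrac32P_2+A_\tau^2\right)ds,\qquad |A_\tau|=3\rho sz_2 .$$

The coupling $\kappa_\tau$ increases with $s$. Using $P_2\le4\rho^2s$ and $z_2\le1$,

$$m_{\tilde\tau_R}^2-m_{\tilde e_R}^2\ge-\tfrac7{36}\,\kappa_\tau(1/6)\,\rho^2\ge-1.5\,\epsilon\,\rho^2 . \tag{3.13}$$

The sum of Eqs. (3.3) and (3.10)–(3.13) is the first inequality in Eq. (3.2). Its $\xi$-independent part is concave in $\rho$, and equals $0.70$ at $\rho=2/5$ and $1.95$ at $\rho=1$. This gives the second inequality and completes the derivation.

### 3.5 Corrections, spectra and dark matter

Stau mixing does not affect the result at large $M_3$. The lighter stau stays above the bino if

$$(m_{\tilde\tau_L}^2-m_{\tilde B}^2)(m_{\tilde\tau_R}^2-m_{\tilde B}^2)>m_\tau^2(A_\tau-\mu\tan\beta)^2 .$$

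In our sector the two factors on the left are at least $0.057M_3^2$ and $0.0021M_3^2$. Eq. (3.5) gives $|A_\tau-\mu\tan\beta|\le15.8|M_3|$. The condition therefore holds for $|M_3|\gtrsim2.7$ TeV.

The leading omitted terms are of order $\epsilon M_1M_3$. The one with the largest coefficient is the two-loop gluino contribution to the running bino mass [12], which effectively lowers $M_1$ by $\frac{88}{15}\epsilon\simeq0.018$. This helps for $\rho<2/3$. For $\rho>2/3$ it costs at most $0.6\,\epsilon$, where the margin is at least $1.95\,\epsilon$.

Table 2 evaluates our formulas at three points. The slepton entries with the threshold are lower bounds.

| $M_2/M_3$ | $-0.4$ | $-0.5$ | $-1$ |
|---|---|---|---|
| $m_{\tilde B}$ | 381 | 238 | 476 |
| $m_{\tilde e_R}$, zero boundary masses and one-loop running | 300 | 187 | 375 |
| $m_{\tilde\tau_R}$ with threshold, any $\xi$ | $>440$ | $>400$ | $>610$ |
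| $m_{\tilde\tau_R}$ with threshold, $\xi\le1$ | $>620$ | $>600$ | $>780$ |
| $m_{\tilde\ell_L}$ | 1260 | 1580 | 3150 |
| $m_{\tilde W}$ | 1710 | 2140 | 4290 |
| $\lvert\mu\rvert$ | $>2890$ | $>2770$ | $>1400$ |

*Table 2: Masses in GeV for $M_3(M_c)=5$ TeV, before electroweak mixing. The running gluino mass is 10 TeV and the light-family squarks are near 8 TeV.*

The low relic density found in Ref. [7] resulted from the higgsino or wino content of the LSP, so it does not carry over to this region. A pure bino with sleptons of a few hundred GeV is overproduced [15] unless it coannihilates [16]. Slepton coannihilation can give the observed abundance for bino masses up to about 400 GeV [5].

The new region does have an edge where coannihilation occurs. At leading order the bino and wino are degenerate at $\rho=1/6$, with mass $|M_3|/7$. As $\rho$ is lowered from $2/5$, the bino must therefore meet a slepton or the wino at a mass no larger than this. For $|M_3|\lesssim2.8$ TeV that mass is below 400 GeV. This suggests that the bino can make up all the dark matter near the edge, but it is an estimate and not a relic density calculation.

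## 4. Gaugino mediation with independent gaugino masses

Eq. (2.4) also applies to other hidden branes. In the $SU(5)$ model of Ref. [17], only SM gauginos reach the hidden brane, and $M_1,M_2,M_3$ are independent. All terms then have the form of Eq. (2.5). The one-loop gauge contribution to the sfermion masses vanishes at $M_c=e/(\pi R)$ for any $M_a$. The boundary condition used for this case in Ref. [7] is thus correct at one loop, with a definite matching scale.

On a flipped $SU(5)$ brane in $SO(10)$, one has $M_2=M_3=M_5$ and $|\Delta|=|M_5-M_1|/\sqrt{24}$. The large-vev limit becomes

$$m_i^2(M_c)=\frac{7\zeta(3)}{40}\,\epsilon\,Y_i^2|M_5-M_1|^2 .$$

At $M_1=0$ and equal gluino mass, this is 16 times smaller than Eq. (2.8). It is comparable to the two-loop terms, so our bounds do not decide the LSP in that case.

The location of the vev also matters. If PS is broken on the hidden brane, as in Ref. [18], then $h_\xi=x^2\cosh x/(x\sinh x+\xi\cosh x)$. This vanishes at large $\xi$, so the term (2.8) is absent.

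## 5. Conclusions

Sfermion masses do not vanish at the compactification scale in PS gaugino mediation. Eq. (2.7) gives them at one loop for any GUT-breaking vev on the visible brane. The part due to mixing between the bino and the heavy $U(1)$ gaugino persists however large that vev is.

This threshold lifts the right-handed sleptons above the bino where $M_2$ and $M_3$ have opposite signs. We have shown that $-1\le M_2/M_3\le-2/5$ gives electroweak symmetry breaking and a bino LSP for $5\le\tan\beta\le10$. The derivation includes two-loop running, the low-scale threshold and the tau Yukawa coupling at first order. It adds a broad sector to the regions of Ref. [7], within the same model. The characteristic spectrum has a bino and right-handed sleptons of a few hundred GeV, with squarks and gluino at several TeV or more.

The sector we have established is sufficient for a bino LSP and need not be the largest such region. We have not computed the light Higgs mass or the relic density, and we have not imposed collider limits. Whether the observed Higgs mass and dark matter abundance occur at the same point requires a numerical study starting from Eq. (2.7).
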